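\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{Escape from a metastable population state when memory outlives death events}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study escape from a metastable state in a birth-death process with carrying capacity $K$ and power-law waiting times between births, with tail exponent $\alpha$. Existing theory assumes that every death resets the birth clock, and gives the mean escape time $\tau$ to exponential accuracy. We let a death reset the clock with an arbitrary probability $r$, derive an exact formula for $\tau$, and prove its large-$K$ asymptotics, including the prefactor. Escape towards smaller populations has three regimes. Above a critical probability $r_c$, $\tau\propto e^{KS}$, with a barrier $S$ that reduces to the known one at $r=1$. For $0<r<r_c$, part of the barrier is crossed during a single long pause in births, and $\tau\propto K^{\alpha-1}e^{KS}$. For $r=\OO(1/K)$, which includes a clock that deaths never reset, the exponential disappears and $\tau\propto K^{\alpha-1}$. All constants are explicit. The results are applied to phenotypic switching, population establishment and population extinction.
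\end{abstract}

\maketitle

\section{Introduction}

A large population spends most of its time near a stable fixed point of its deterministic dynamics, until demographic noise drives it out of the basin of attraction. The mean time $\tau$ that this takes sets the lifetime of a cellular phenotype, an endemic disease or a threatened species. For Markovian birth-death processes, $\tau$ grows exponentially with the carrying capacity $K$ and is known together with its prefactor~\cite{EK,AM10,AM17}. The formula was recently proved for populations with a strong Allee effect~\cite{Hou}.

Less is known when the waiting times (WTs) between reactions are not exponential. The chemical continuous-time random walk~\cite{AD} leads to a stationary master equation with effective rates~\cite{ZZ}, and was applied to switching with Erlang WTs in Ref.~\cite{Yin}. Vilk and Assaf~\cite{VA} treated power-law WTs between births, and used the WKB method to find the barrier $S$ in $\ln\tau\simeq KS$. Shmunik and Assaf~\cite{SA} extended this approach to epidemics, with a numerically fitted prefactor. In this framework all clocks are reset after every reaction. Since there are $\OO(K)$ deaths per unit time, the power-law tail of the birth clock is then cut off exponentially. Yet the degradation of a protein need not restart the gene that produces it, and general simulation schemes allow one clock to keep running while other reactions fire~\cite{Boguna,MR}.

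Here we let each death reset the birth clock with probability $r$, so that $r=1$ is the model of Ref.~\cite{VA}. We go beyond that work in three ways. First, we obtain the mean escape time exactly, and asymptotically with a relative error that vanishes as $K\to\infty$. No WKB ansatz is assumed. Second, we treat $r<1$, where the population size is no longer a semi-Markov process, and find a transition in the escape mechanism at a critical value $r_c$. Third, we show that the exponential lifetime of an established population relies on the resetting: without it, the lifetime is a power of $K$.

The mechanisms involved have precedents in other models. Baule and Sollich~\cite{BS} found, at the level of the action, that exponentially tailed shot noise can saturate the momentum and produce a jump in the optimal escape path. Our regime $0<r<r_c$ is of this type, and we also determine its prefactor. Algebraic exit times caused by a single big jump are well established for dynamics driven by heavy-tailed noise~\cite{IP,WR}. WKB expansions for state-dependent non-Markovian queues appear in Ref.~\cite{KMST}.

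In Sec.~\ref{sec:model} we define the dynamics and derive the exact escape times. Section~\ref{sec:fixed} treats fixed $r>0$, with three examples, and Sec.~\ref{sec:small} treats $r=\OO(1/K)$. We conclude in Sec.~\ref{sec:conc}. The asymptotic estimates are proved in the Appendix. Throughout, $\simeq$ means that the ratio of the two sides tends to one as $K\to\infty$, and $c,C$ denote positive constants independent of $K$.

\section{Microscopic dynamics and exact escape times}\label{sec:model}

Deaths, $n\to n-1$, occur at rate $n$. Births, $n\to n+1$, are governed by a clock. Whenever a clock is started, a number $\lambda$ is drawn independently from the gamma distribution
\begin{equation}
\nu(d\lambda)=\frac{\alpha^\alpha}{\Gamma(\alpha)}\lambda^{\alpha-1}e^{-\alpha\lambda}d\lambda ,
\end{equation}
and while that clock runs the birth rate is $\lambda K\kappa(n/K)$. The function $\kappa(x)$ is smooth and positive for $x>0$. A new clock is started at time zero, at every birth, and with probability $r$ at every death. We write $q=1-r$ and denote averages over $\nu$ by $\av{\cdot}$.

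Since $\av{e^{-\lambda t}}=(1+t/\alpha)^{-\alpha}$, the WT density for a birth at fixed $n$ is
\begin{equation}
\psi(t)=\frac{K\kappa}{(1+K\kappa t/\alpha)^{1+\alpha}},
\end{equation}
as in Ref.~\cite{VA}. When a death leaves the clock running, the clock keeps its accumulated age $\int K\kappa\,dt$. The representation by a random rate is that of Ref.~\cite{MR}. We define
\begin{equation}
u(x)=\frac{x}{\kappa(x)},\qquad u_k=u(k/K),\qquad \mu=\av{1/\lambda},
\end{equation}
so that $\mu=\alpha/(\alpha-1)$ for $\alpha>1$ and $\mu=\infty$ otherwise.

Consider a clock started at population size $m$. The probability that it is still running when a death $k\to k-1$ occurs, with $k\le m$, is
\begin{equation}\label{a}
a(m,k)=q^{m-k}Q(m,k),\qquad Q(m,k)=\av{\prod_{i=k}^m\frac{u_i}{u_i+\lambda}} .
\end{equation}
We regard $a$ and $Q$ as lower triangular matrices. With $B(m,k)=\delta_{m,k}+r\delta_{m-1,k}$, we define
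\begin{equation}\label{U}
U=a+aBa+aBaBa+\dots=a(1-Ba)^{-1}.
\end{equation}
The series converges because the diagonal entries of $Ba$ are less than one. Two properties hold term by term: $U(m,k)$ increases with each of $u_k,\dots,u_m$, and it is unchanged when the order of these numbers is reversed. We call these properties monotonicity and reversal symmetry.

We first compute the mean time $\tau_\downarrow$ to go from $n$ down to $L<n$. To keep the state space finite we impose a ceiling $N>n$, at which a birth restarts the clock but adds no individual. Let $G_m$ be the mean number of clocks started at $m$ before escape, and $D_k$ the mean number of deaths $k\to k-1$. Both are finite, since each new clock is followed with probability bounded away from zero by an unbroken run of deaths down to $L$. Every death occurs during exactly one clock, so $D=Ga$ as row vectors.

Upward and downward crossings between $m-1$ and $m$ alternate. The mean number of births into $m$ is therefore $D_m-\mathbf 1_{m\le n}$. Adding the initial clock, the resets and the mean number $g$ of discarded births gives
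\begin{equation}
G_m=D_m+rD_{m+1}-\mathbf 1_{m<n}+g\,\delta_{m,N}.
\end{equation}
The first two terms are $(DB)_m$. Hence $D_k=gU(N,k)-\sum_{m<n}U(m,k)$, and $g$ is fixed by $D_{L+1}=1$. Deaths occur at rate $k$ whatever the state of the clock, so the mean time spent at $k$ is $D_k/k$. Summing over $k$,
\begin{equation}\label{down}
\tau_\downarrow=\frac{W}{U(N,L+1)}\sum_{k=L+1}^N\frac{U(N,k)}{k}-\sum_{L<k\le m<n}\frac{U(m,k)}{k},
\qquad W=1+\sum_{m=L+1}^{n-1}U(m,L+1).
\end{equation}

For passage from $n$ up to $H>n$ we assume $\kappa(0)>0$ and $\alpha>1$. (For $\alpha\le1$ the mean time spent at zero is infinite.) The same counting gives $G_m=(DB)_m+\mathbf 1_{m\ge n}$ for $m<H$, and so
\begin{equation}\label{up}
\tau_\uparrow=\sum_{m=n}^{H-1}\sum_{k=1}^m\frac{U(m,k)}{k}+t_0,\qquad
0\le t_0\le\frac{\mu}{K\kappa(0)}\sum_{m\ge0}G_mq^m .
\end{equation}
Here $t_0$ is the mean time spent at zero. The bound holds because, for any $\lambda$, a clock started at $m$ survives to zero with probability at most $q^m$, and then runs for a mean time $1/[\lambda K\kappa(0)]$.

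Equations~\eqref{down} and \eqref{up} are exact for every $K$ and every $r\in[0,1]$.

\section{The case of fixed $r>0$}\label{sec:fixed}

The results are expressed through the function
\begin{equation}\label{M}
M(s)=\frac{\av{\lambda/(s+\lambda)}}{\av{1/(s+\lambda)}}=\av{\frac1{s+\lambda}}^{-1}-s=\frac{E_{\alpha+1}(\alpha s)}{E_\alpha(\alpha s)},
\end{equation}
where $E_\alpha$ is the exponential integral. It satisfies $M(0)=1/\mu$, and $M'>0$ by the Cauchy--Schwarz inequality. Set $u_c=q/\mu$. For $u>u_c$ we define $s(u)>0$, the momentum $p(u)$ and the amplitude $\chi(u)$ by
\begin{equation}\label{p}
u=s+qM(s),\qquad p=\ln\frac{u}{M(s)},\qquad \chi^2=\frac{ds}{du}=\frac1{1+qM'(s)} .
\end{equation}
For $u\le u_c$ there is no positive root, and we extend $s$ and $p$ continuously by
\begin{equation}\label{psat}
s=0,\qquad p=\ln q .
\end{equation}

The ratio $M/(s+M)=\av{\lambda/(s+\lambda)}$ decreases from one to zero, so $e^p=q+s/M$ increases from $q$ to infinity. Thus $p$ has a single zero $u_*$. There $s=ru_*$, and
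\begin{equation}\label{ustar}
u_*=M(ru_*),\qquad\text{or equivalently}\qquad \av{\frac{\lambda}{\lambda+ru_*}}=\frac1{1+r}.
\end{equation}
This is also the mean-field balance. At frozen $u$, a clock produces on average $\av{\lambda/(\lambda+ru)}$ births and sees $\av{u/(\lambda+ru)}$ deaths, and these agree at $u=u_*$. The fixed points therefore solve $x=u_*\kappa(x)$.

Let $x_s$ be a stable fixed point and $x_u>0$ an adjacent unstable one, with $u'\ne0$ at both. The process starts from $n=\lfloor Kx_s\rfloor$, and escape means reaching $\lceil Kx_u\rceil$. There are two cases.
\begin{itemize}
\item Upward escape, $x_s<x_u$. We assume $\alpha>1$, $\kappa(0)>0$, $u<u_*$ on $(0,x_s)$ and $u>u_*$ on $(x_s,x_u)$.
\item Downward escape, $x_u<x_s$. Any $\alpha>0$ is allowed. The ceiling is $N=\lfloor Kx_N\rfloor$ with $x_N>x_s$. We assume $u<u_*$ on $(x_u,x_s)$ and $u>u_*$ on $(x_s,x_N]$. On $[x_u,x_s]$, $u'$ vanishes only where $u$ takes its minimum $u_{\min}$.
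\end{itemize}
In the second case $u$ dips below $u_c$ exactly when $r$ is smaller than
\begin{equation}\label{rc}
r_c=1-\mu u_{\min}.
\end{equation}
This is possible only for $\alpha>1$. We then denote by $x_a<x_b$ the two solutions of $u(x)=u_c$ in $(x_u,x_s)$.

Our main result is the following. Define
\begin{equation}\label{SA}
S=\int_{x_s}^{x_u}p(u(x))\,dx,\qquad
\mathcal A=\frac{\pi\sqrt{x_u/x_s}}{\gamma\sqrt{|1-u_*\kappa'(x_s)|\,|1-u_*\kappa'(x_u)|}},\qquad
\gamma=\alpha(1+r)(1-u_*).
\end{equation}
For upward escape, and for downward escape with $r>r_c$,
\begin{equation}\label{I}
\tau\simeq\mathcal A\,e^{KS}.
\end{equation}
For downward escape with $0<r<r_c$,
\begin{equation}\label{II}
\tau_\downarrow\simeq\mathcal A\,\mathcal B\,K^{\alpha-1}e^{KS},\qquad
\mathcal B=\frac{\mu\sqrt{|u'(x_a)|\,u'(x_b)}}{2\pi}\left(\frac\Theta\alpha\right)^{\alpha},\qquad
\Theta=\int_{x_a}^{x_b}\frac{dx}{u(x)} .
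\end{equation}
Neither formula depends on the ceiling.

The derivation rests on three estimates proved in the Appendix. We write $p_i=p(u_i)$ and $\chi_i=\chi(u_i)$. If $u_k,\dots,u_m$ stay a fixed distance above $u_c$, then
\begin{equation}\label{E1}
U(m,k)\simeq\chi_m\chi_k\exp\sum_{i=k}^mp_i
\end{equation}
uniformly as $K\to\infty$ and $m-k\to\infty$, and the ratio of the two sides lies in $[c,C]$ for all $k\le m$. Without the condition on $u_c$ we still have, for $L<k\le m\le N$,
\begin{equation}\label{E2}
U(m,k)\le\exp\Big[\sum_{i=k}^mp_i+o(K)\Big].
\end{equation}
Finally, for $0<r<r_c$,
\begin{equation}\label{E3}
U(N,L+1)\simeq\frac{\chi_N\chi_{L+1}}{\mathcal B\,K^{\alpha-1}}\exp\sum_{i=L+1}^Np_i .
\end{equation}

We now apply Laplace's method to Eq.~\eqref{down}. Let $\omega_s$ and $\omega_u$ be the values of $|dp(u(x))/dx|$ at $x_s$ and $x_u$, and let $\chi_*=\chi(u_*)$. By Eqs.~\eqref{E1} and \eqref{E2}, $W$ is dominated by half a Gaussian at $x_u$, and the sum over $k$ by a full Gaussian at $x_s$. Equation~\eqref{E1} applies in both regions because $u_*>u_c$. Thus
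\begin{equation}
W\simeq\chi_*^2\sqrt{\frac{\pi K}{2\omega_u}},\qquad
\sum_k\frac{U(N,k)}k\simeq\frac{\chi_N\chi_*}{Kx_s}\sqrt{\frac{2\pi K}{\omega_s}}\exp\sum_{i=n}^Np_i .
\end{equation}
The double sum in Eq.~\eqref{down} is at most $e^{o(K)}$, since $p\le0$ between the fixed points. Also $\sum_{i=L+1}^{n-1}p_i=-KS+o(1)$, since $p(u(x))$ is Lipschitz and vanishes at both ends. For $r>r_c$ we evaluate $U(N,L+1)$ by Eq.~\eqref{E1} and obtain
\begin{equation}\label{pre}
\tau\simeq\frac{\pi\chi_*^2}{x_s\sqrt{\omega_s\omega_u}}\,e^{KS}.
\end{equation}
For $r<r_c$ we use Eq.~\eqref{E3} instead, which multiplies this by $\mathcal BK^{\alpha-1}$.

For upward escape, the double sum in Eq.~\eqref{up} is dominated by $k\approx Kx_s$ and $m\approx Kx_u$, and again gives Eq.~\eqref{pre}. To bound the terms with small $k$, replace $u$ by $\max(u,u_0)$ for some $u_0\in(u_c,u_*)$, and use monotonicity and Eq.~\eqref{E1}. The same bound shows that $G_m$ is exponentially smaller than $e^{KS}$ except near $Kx_s$, where $q^m$ is exponentially small. So $t_0$ is negligible.

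It remains to compute $\omega_s$ and $\omega_u$. Equation~\eqref{p} gives $p'(u_*)=\chi_*^2[1-rM'(ru_*)]/u_*$. Integration by parts gives $\av{\lambda/(s+\lambda)^2}=\alpha\av{(1-\lambda)/(s+\lambda)}$, which is equivalent to
\begin{equation}
sM'=M-\alpha(1-M)(s+M).
\end{equation}
At $s=ru_*$ this reads $1-rM'=\gamma$. At a fixed point $u'=u_*(1-u_*\kappa')/x$, so $\omega=\gamma\chi_*^2|1-u_*\kappa'|/x$. Substitution into Eq.~\eqref{pre} completes the proof of Eqs.~\eqref{I} and \eqref{II}. If the target is moved a small fixed distance beyond $x_u$, the half Gaussian becomes a full one and both results are doubled.

At $r=1$ we have $s=u$, and $S$ is the action in Eq.~(10) of Ref.~\cite{VA}. In that case $U(m,k)=\prod_{i=k}^mu_i/M(u_i)$ exactly, and Eq.~\eqref{down} is the classical formula for a Markov chain with birth rate $K\kappa M(u)$. The ceiling can then be removed whenever $u$ stays a fixed distance above $u_*$ for $x\ge x_N$, as the additional terms decay geometrically. For $r<1$ this product form is lost.

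At fixed $u$, Eqs.~\eqref{p} and \eqref{psat} show that $p$ strictly decreases with $r$. Hence, for every $r<1$, the full-reset theory overestimates $\tau_\downarrow$ and underestimates $\tau_\uparrow$ by a factor exponential in $K$. For weak memory, $M=1-1/[\alpha(1+s)]+\OO(\alpha^{-2})$, so that for $u>q$
\begin{equation}
p=\ln\frac{x}{\kappa}+\frac{\kappa}{\alpha(x+r\kappa)}+\OO(\alpha^{-2}).
\end{equation}
This extends the large-$\alpha$ expansion of Ref.~\cite{VA}.

The saturated value $p=\ln q$ has a simple meaning. Below $r_c$, the sum~\eqref{U} is dominated by terms in which one clock spans the interval $[x_a,x_b]$. The only exponential cost on that interval is that no death resets this clock. As $\alpha\to\infty$ we have $p\to\ln\max(u,q)$. For $r<1-u_{\min}$ the barrier therefore stays below its Markovian value, and the limits $K\to\infty$ and $\alpha\to\infty$ do not commute.

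We now turn to the three examples studied in Ref.~\cite{VA}.

\subsection{Phenotypic switching}

Take $\kappa=f+x^h/(x^h+x_0^h)$ with $f>0$ and $h>1$. The sign of $u'$ is that of $\kappa-x\kappa'$, whose derivative $-x\kappa''$ changes sign once. Hence $u$ has at most two critical points, and our assumptions on $u$ hold whenever $x=u_*\kappa(x)$ has three roots $x_1<x_2<x_3$. For $\alpha>1$, switching from $x_1$ to $x_3$ follows Eq.~\eqref{I} at every $r>0$. The reverse switch changes from Eq.~\eqref{I} to Eq.~\eqref{II} at $r_c$. For $r>r_c$ the ratio of the two lifetimes is
\begin{equation}
\frac{\tau_\downarrow}{\tau_\uparrow}\simeq\sqrt{\frac{x_1[1-u_*\kappa'(x_1)]}{x_3[1-u_*\kappa'(x_3)]}}\;\exp\left[-K\int_{x_1}^{x_3}p\,dx\right].
\end{equation}
For $r<r_c$ it acquires the factor $\mathcal BK^{\alpha-1}$.

\subsection{Population establishment}

For $\kappa=f+x^2/2$, a stable fixed point exists exactly when $2fu_*^2<1$. Together with Eq.~\eqref{ustar}, this locates the onset of the memory-induced state of Ref.~\cite{VA} without a large-$\alpha$ expansion. With $\delta=\sqrt{1-2fu_*^2}$, the fixed points are $x_s=(1-\delta)/u_*$ and $x_u=(1+\delta)/u_*$, and
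\begin{equation}
\tau_\uparrow\simeq\frac{\pi}{\gamma\delta}\sqrt{\frac{1+\delta}{1-\delta}}\;e^{KS}.
\end{equation}

\subsection{Extinction under the Allee effect}

For $\kappa=x^2/(x^2+x_0^2)$ we have $u=x+x_0^2/x$ and $r_c=1-2\mu x_0$. The system is bistable for $u_*>2x_0$. With $\eta=\sqrt{u_*^2-4x_0^2}$, the fixed points are $x_s=(u_*+\eta)/2$ and $x_u=(u_*-\eta)/2$. The constants for the time to reach the Allee threshold are
\begin{equation}
\mathcal A=\frac{2\pi u_*x_0}{\gamma\eta(u_*+\eta)},\qquad
\mathcal B=\frac{\mu\eta_c}{2\pi x_0}\left[\frac{\tanh^{-1}(\eta_c/u_c)}{\alpha}\right]^\alpha,\qquad
\eta_c=\sqrt{u_c^2-4x_0^2}.
\end{equation}
For example, $x_0=0.35$ and $\alpha=5$ give $r_c=1/8$.

\section{The case of $r=\OO(1/K)$}\label{sec:small}

Let $\alpha>1$ and $r=\rho/K$, with $\rho\ge0$ fixed. Now $x_u<x_s$ denote the fixed points at $r=0$, which solve $u(x)=1/\mu$. We keep the assumptions for downward escape, with $u_*=1/\mu$. The long pause then spans the entire barrier, and we find
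\begin{equation}\label{III}
\tau_\downarrow\simeq\frac{e^{\rho(x_s-x_u)}}{x_s}\left(\frac\Theta\alpha\right)^\alpha K^{\alpha-1},\qquad
\Theta=\int_{x_u}^{x_s}\frac{\kappa(x)}{x}\,dx .
\end{equation}
Appendix~\ref{app:small} derives this from Eq.~\eqref{down}.

Each factor can be read in terms of a single big jump~\cite{IP,WR}. Clocks are started at rate $Kx_s$. In the absence of births, a clock accumulates an age $K\Theta$ while the population decays from $x_s$ to $x_u$. It remains silent for that long with probability close to $(\alpha/K\Theta)^\alpha$, and it avoids being reset with probability close to $e^{-\rho(x_s-x_u)}$.

For the Allee model, with $\zeta=\sqrt{1-4\mu^2x_0^2}$, Eq.~\eqref{III} becomes
\begin{equation}
\tau_\downarrow\simeq\frac{2\mu\,e^{\rho\zeta/\mu}}{1+\zeta}\left(\frac{\tanh^{-1}\zeta}{\alpha}\right)^\alpha K^{\alpha-1}.
\end{equation}
For $x_0=0.35$ and $\alpha=5$, the lifetime is exponential in $K$ if deaths reset the clock, and proportional to $K^4$ if they do not.

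Equation~\eqref{III} also gives a check on the constant $\mathcal B$. As $r\to0$ in Eq.~\eqref{II}, we have $\gamma\to1$, $x_a\to x_u$, $x_b\to x_s$ and $S/r\to x_s-x_u$, so that $\mathcal{AB}\to(\Theta/\alpha)^\alpha/(2x_s)$. The doubled form of Eq.~\eqref{II}, which describes passage beyond $x_u$, thus matches Eq.~\eqref{III}. This is the form one expects to match, because a pause that is rarely reset carries the population well past $x_u$.

\section{Conclusions}\label{sec:conc}

We have derived exact mean escape times for a birth-death process whose fat-tailed birth clock can survive death events, together with their asymptotics at large $K$. As the reset probability decreases, the time for downward escape passes through the forms $e^{KS}$, $K^{\alpha-1}e^{KS}$ and $K^{\alpha-1}$. The WT distribution alone therefore does not determine even the scaling of a population's lifetime. One must also know which events erase the memory.

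Our asymptotics hold at fixed $\alpha$ and come without a rate of convergence. For large $\alpha$, or close to $r_c$, Eqs.~\eqref{II} and \eqref{III} may require very large $K$, and the exact Eq.~\eqref{down} should be used otherwise. We have not treated the critical point $r=r_c$, the range $1/K\ll r\ll1$, or upward escape with $r=\OO(1/K)$. Models in which each individual carries its own clock are a natural next step.

\appendix

\section{Proof of Eqs.~(\ref{E1}) and (\ref{E2})}\label{app:reg}

Assume $u_c+c\le u_i\le C$, $|u_{i+1}-u_i|\le C/K$ and $m-k\le CK$. Then $s(u_i)$ is bounded away from zero. Our estimates for Eq.~\eqref{E1} will be uniform in $r\in[0,1]$.

We first write $U$ as a product of transfer operators. Fix $m$ and put $R_l=(1+UB)(m,l)$. Since $U=(1+UB)a$, the entry $U(m,k)$ is the total mass $|\Omega_k|$ of the measure defined by
\begin{equation}
\Omega_k(d\lambda)=\frac{u_k}{u_k+\lambda}\big[q\,\Omega_{k+1}(d\lambda)+R_k\,\nu(d\lambda)\big],\qquad \Omega_{m+1}=0 .
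\end{equation}
We eliminate $R_k$ using $R_k=\delta_{k,m}+|\Omega_k|+r|\Omega_{k+1}|$. For a test function $g$ this gives $\Omega_m(g)=\ell_{u_m}(g)$, and $\Omega_k(g)=\Omega_{k+1}(T_{u_k}g)$ for $k<m$, where
\begin{equation}
\ell_u(g)=\frac{\av{ug/(u+\lambda)}}{\av{\lambda/(u+\lambda)}},\qquad
T_ug(\lambda)=\frac{qu\,g(\lambda)+(u+r\lambda)\,\ell_u(g)}{u+\lambda}.
\end{equation}
Hence $U(m,k)=\ell_{u_m}(T_{u_{m-1}}\cdots T_{u_k}1)$.

Let $\phi_u(\lambda)=(u+r\lambda)/(s+\lambda)$. From $u=s+qM$ we have
\begin{equation}
\frac{\phi_u}{u+\lambda}=\frac1M\left[\frac{s+M}{s+\lambda}-\frac{u}{u+\lambda}\right].
\end{equation}
Averaging and using Eq.~\eqref{M} gives $\ell_u(\phi_u)=u/M=e^p$, and then $T_u\phi_u=e^p\phi_u$. The Doob transform $P_ug=e^{-p}T_u(\phi_ug)/\phi_u$ is therefore a Markov kernel. It keeps $\lambda$ with probability $(u-s)/(u+\lambda)$, and otherwise redraws it from $\nu_u\propto\phi_u\nu/(u+\lambda)$. Its invariant law is $\bar\nu_u\propto\phi_u\nu/(s+\lambda)$.

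Draw $\lambda_m$ from $\nu_{u_m}$, and generate $\lambda_i$ from $\lambda_{i+1}$ with $P_{u_i}$. Then
\begin{equation}\label{FK}
U(m,k)\,e^{-\sum_{i=k}^mp_i}=\EE\left[y_{u_k}(\lambda_{k+1})\prod_{i=k+1}^m\frac{\phi_{u_{i-1}}(\lambda_i)}{\phi_{u_i}(\lambda_i)}\right],\qquad
y_u=P_u\frac1{\phi_u}=\frac{T_u1}{e^p\phi_u},
\end{equation}
for $k<m$, while $U(m,m)=\ell_{u_m}(1)$. We have $\ell_u(1)s/u\le e^py_u\le1+\ell_u(1)$. The first two $u$-derivatives of $\ln\phi_u$ are bounded uniformly in $\lambda$. The quantity inside the expectation therefore lies in $[c,C]$, which proves the two-sided bound stated with Eq.~\eqref{E1}.

The logarithm of the product in Eq.~\eqref{FK} is
\begin{equation}\label{logsum}
\sum_i(u_{i-1}-u_i)\,\partial_u\ln\phi_{u_i}(\lambda_i)+\OO(1/K).
\end{equation}
Each step redraws $\lambda$ with probability at least $s/u$, from a law that does not depend on $\lambda$. So the chain forgets its past at a geometric rate. Also, $\bar\nu_u$ is Lipschitz in $u$ in total variation. The law of $\lambda_i$ is thus within $C/K+Ce^{-c(m-i)}$ of $\bar\nu_{u_i}$, and covariances decay geometrically. The sum~\eqref{logsum} consequently has variance $\OO(1/K)$ and mean $\Phi(u_k)-\Phi(u_m)+\OO(1/K)$, where $\Phi'(u)=\bar\nu_u(\partial_u\ln\phi_u)$.

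For the remaining factor we use $u-rs=q(s+M)$ and $\av{(s+\lambda)^{-2}}=(1+M')/(s+M)^2$, which give
\begin{equation}
\bar\nu_u(y_u)=\bar\nu_u(1/\phi_u)=\frac{\av{1/(s+\lambda)}}{\av{(u+r\lambda)/(s+\lambda)^2}}=\frac1{1+qM'}=\chi^2 .
\end{equation}
So Eq.~\eqref{FK} equals $\chi_k^2e^{\Phi(u_k)-\Phi(u_m)}+o(1)$. By reversal symmetry it also equals $\chi_m^2e^{\Phi(u_m)-\Phi(u_k)}+o(1)$. The geometric mean of the two expressions is $\chi_m\chi_k$, which proves Eq.~\eqref{E1}.

To obtain Eq.~\eqref{E2}, replace $u$ by $\max(u,u_c+\epsilon)$. This can only increase $U$, and Eq.~\eqref{E1} applies to the new sequence. Since $p$ is continuous, the exponent changes by an arbitrarily small multiple of $K$ as $\epsilon\to0$.

\section{The long pause}\label{app:pause}

This Appendix covers both $0<r<r_c$ and $r=\rho/K$. In the latter case we set $x_a=x_u$ and $x_b=x_s$. In both cases $\alpha>1$. The argument adapts the one-big-jump estimates used for renewal and pinning models~\cite{Giacomin}.

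Define $\hat U(m,k)=q^{k-m}U(m,k)$. It is given by the series~\eqref{U}, with $a$ replaced by $Q$ and $B$ by $\hat B(m,k)=\delta_{m,k}+(r/q)\delta_{m-1,k}$. Bounding each $u_i$ by its maximum, and $\nu$ by $C\lambda^{\alpha-1}d\lambda$, gives
\begin{equation}\label{Qb}
Q(m,k)\le\frac{C}{(1+m-k)^{\alpha}},\qquad
\av{\frac1\lambda\prod_{i=k}^m\frac{u_i}{u_i+\lambda}}\le\frac{C}{(1+m-k)^{\alpha-1}} .
\end{equation}
For $m-k\ge cK$, the substitution $\lambda=y/K$ and dominated convergence give, uniformly,
\begin{equation}\label{Qa}
Q(m,k)\simeq\left[\frac K\alpha\int_{k/K}^{m/K}\frac{dx}{u(x)}\right]^{-\alpha}.
\end{equation}

Let $j=\lfloor K(x_a+x_b)/2\rfloor$, and set
\begin{equation}
X_l=(1+\hat U\hat B)(N,l)\quad(l\ge j),\qquad Y_l=(1+\hat B\hat U)(l,L+1)\quad(L<l<j).
\end{equation}
Denote their sums by $Z_X$ and $Z_Y$. In every term of the series for $\hat U(N,k)$ with $k<j$, exactly one factor $Q$ or $\hat B$ leads from a site $\ge j$ to a site $<j$. Hence
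\begin{equation}\label{cut}
\hat U(N,k)=\sum_{l\ge j>l'}X_l\,Q(l,l')\,(1+\hat B\hat U)(l',k)+\frac rq\,\hat U(N,j)\,\hat U(j-1,k).
\end{equation}

We claim that $X_l/Z_X$, as a distribution of $l/K$, concentrates at $x_b$. Fix a small $\epsilon>0$. On $[x_a+\epsilon,x_b-\epsilon]$ we have $u\le\theta u_c$ for some $\theta<1$ and all large $K$. There $Q\hat B$ is bounded by the translation-invariant kernel obtained by setting every $u_i$ equal to $\theta u_c$. That kernel has total mass $\av{\theta u_c/\lambda}/q=\theta$, and is at most $C(1+d)^{-\alpha}$ at distance $d$. Its $t$-fold convolution is at most $Ct^{\alpha+1}\theta^{t-1}(1+d)^{-\alpha}$, because one of the $t$ steps has length at least $d/t$. The sum over $t$ is thus at most $C(1+d)^{-\alpha}$.

Now split each term of $X_l=\sum_t(Q\hat B)^t(N,l)$ at its first step to a site below $K(x_b-\epsilon)$. We bound that step by Eq.~\eqref{Qb}. The convolution of $(1+d)^{-\alpha}$ with itself is at most $C(1+d)^{-\alpha}$, so
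\begin{equation}\label{Xb}
X_l\le C_\epsilon K^{-\alpha}Z_X\qquad\text{for } j\le l\le K(x_b-2\epsilon).
\end{equation}
These sites carry a fraction $\OO(K^{1-\alpha})$ of $Z_X$. Above $x_b+\epsilon$ we have $p-\ln q\ge c$. By Eq.~\eqref{E1}, the sites above $K(x_b+2\epsilon)$ therefore carry an exponentially small fraction, and $Z_X$ is exponentially large. This proves the claim. By reversal symmetry, $Y$ obeys the analogue of Eq.~\eqref{Xb} and concentrates at $x_a$.

Equations~\eqref{Qb} and \eqref{Xb}, used with one fixed $\epsilon$, give
\begin{equation}\label{XQ}
\sum_{l\ge j}X_lQ(l,l')\le CK^{-\alpha}Z_X,\qquad \sum_{l'<j}Q(l,l')Y_{l'}\le CK^{-\alpha}Z_Y,
\end{equation}
for all $l'<j$ and all $l\ge j$, respectively. Set $k=L+1$ in Eq.~\eqref{cut}. By Eq.~\eqref{XQ}, sites that carry a vanishing fraction of $Z_X$ or $Z_Y$ contribute $o(K^{-\alpha})Z_XZ_Y$. The last term is $\OO(K^{-2\alpha})Z_XZ_Y$, because $\hat U(N,j)\le X_j$ and $\hat U(j-1,L+1)\le Y_{j-1}$. We may therefore restrict $l/K$ and $l'/K$ to arbitrarily small neighborhoods of $x_b$ and $x_a$. Equation~\eqref{Qa} then yields
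\begin{equation}\label{jump}
\hat U(N,L+1)\simeq Z_XZ_Y\left(\frac{\alpha}{K\Theta}\right)^\alpha .
\end{equation}

\section{Proof of Eq.~(\ref{E3})}\label{app:edge}

Let $0<r<r_c$ be fixed. We need $Z_X$, which is concentrated at $x_b$, exactly where Eq.~\eqref{E1} fails. We therefore tilt the sum into the region where Eq.~\eqref{E1} holds, and remove the tilt by an exact identity. The identity is in the spirit of the binomial-moment method for infinite-server queues~\cite{Takacs}.

Write $\hat U_k=\hat U(N,k)$ and $s_i=s(u_i)$. For $0\le\sigma\le\sigma_0$, with $\sigma_0$ small, define
\begin{equation}
w_\sigma(k)=\prod_{i=k+1}^N\Big(1-\frac\sigma{u_i}\Big),\qquad
F(\sigma)=\sum_{k\ge j}\frac{\hat U_kw_\sigma(k)}{u_k},\qquad
\Lambda(\sigma)=\sum_{i\ge j,\ s_i>\sigma}\ln\frac{u_i-\sigma}{u_i-s_i}.
\end{equation}
The sites in $\Lambda$ are those above $Kx_\sigma$, where $x_\sigma$ is the solution of $u(x_\sigma)=\sigma+qM(\sigma)$ near $x_b$. The concentration proved in Appendix~\ref{app:pause} gives $Z_X\simeq u_cF(0)/q$. Let $\EE_\sigma$ denote the average over $k$ weighted by the terms of $F(\sigma)$. Let $\bar x_\sigma$ and $v_\sigma$ be the corresponding mean and variance of $k/K$.

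We first evaluate $F(\sigma_0)$. Since $e^p/q=u/(u-s)$, wherever Eq.~\eqref{E1} applies the $k$th term of $F(\sigma)$ is asymptotic to
\begin{equation}
\frac{q\chi_N\chi_k}{u_k-\sigma}\prod_{i=k}^N\frac{u_i-\sigma}{u_i-s_i}.
\end{equation}
By Eq.~\eqref{E2}, every term is at most $e^{o(K)}$ times the product. The product peaks at $k\approx Kx_\sigma$, where its logarithm has curvature $-\chi^2u'/[K(u-\sigma)]$. Laplace's method gives $\bar x_{\sigma_0}\to x_{\sigma_0}$ and
\begin{equation}\label{F0}
F(\sigma_0)\simeq q\chi_N\sqrt{\frac{2\pi K}{[u(x_{\sigma_0})-\sigma_0]\,u'(x_{\sigma_0})}}\;e^{\Lambda(\sigma_0)} .
\end{equation}
The factor $\chi_k$, which vanishes at $x_b$ when $\alpha\le2$, has cancelled.

We next derive the identity. For fixed $l$ and $\lambda$, the numbers $t_k=w_\sigma(k)\prod_{i=k+1}^lu_i/(u_i+\lambda)$ obey $t_k-t_{k-1}=t_k(\sigma+\lambda)/(u_k+\lambda)$. Dividing by $\sigma+\lambda$, summing over $k$ and averaging gives
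\begin{equation}
\sum_{k=j}^l\frac{Q(l,k)w_\sigma(k)}{u_k}=\frac{w_\sigma(l)}{\sigma+M(\sigma)}-w_\sigma(j-1)\av{\frac1{\sigma+\lambda}\prod_{i=j}^l\frac{u_i}{u_i+\lambda}}.
\end{equation}
Multiply by $X_l$ and sum over $l\ge j$. The left side becomes $F(\sigma)$. By Eqs.~\eqref{Qb} and \eqref{Xb}, the last term becomes $\OO(K^{1-\alpha})Z_Xw_\sigma(j-1)$. The definition of $X$ gives
\begin{equation}
\sum_{l\ge j}X_lw_\sigma(l)=\frac{F(\sigma)}q\big(\EE_\sigma u_k-r\sigma\big)+1-\frac rq\hat U_jw_\sigma(j-1).
\end{equation}
We have $F(\sigma)\ge cZ_Xw_\sigma(j-1)e^{cK\sigma}$, since most of the weight of $\hat U_k$ lies at least $cK$ sites above $j$. We also have $F(\sigma)\ge F(\sigma_0)\ge e^{cK}$. Combining these facts with Eq.~\eqref{Xb} for $\hat U_j$,
\begin{equation}\label{mean}
|\EE_\sigma u_k-u(x_\sigma)|\le\varepsilon(\sigma),\qquad \varepsilon(\sigma)=CK^{1-\alpha}e^{-cK\sigma}+Ce^{-cK}.
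\end{equation}
Note that $K\int_0^{\sigma_0}\varepsilon\,d\sigma\to0$.

Finally we remove the tilt. Let $\beta_\sigma(x)=\int_x^{x_N}dy/[u(y)-\sigma]$. Then
\begin{equation}
(\ln F)'=-\EE_\sigma\sum_{i>k}\frac1{u_i-\sigma}=-K\,\EE_\sigma\beta_\sigma(k/K)+\OO(1),\qquad
\Lambda'=-K\beta_\sigma(x_\sigma)+\OO(1).
\end{equation}
The derivative $d\bar x_\sigma/d\sigma$ is the covariance of $k/K$ with $\partial_\sigma\ln w_\sigma(k)$. The latter increases by at least $c$ per site, so
\begin{equation}\label{var}
d\bar x_\sigma/d\sigma\ge cKv_\sigma .
\end{equation}
Thus $\bar x_\sigma$ increases from $x_b+o(1)$ to $x_{\sigma_0}+o(1)$, and stays in a neighborhood of $x_b$ in which $u'\ge c$. Taylor expansion of $u$ about $\bar x_\sigma$ in Eq.~\eqref{mean} gives $|\bar x_\sigma-x_\sigma|\le C(v_\sigma+\varepsilon)$. Expanding $\beta_\sigma$ in the same way gives $|(\ln F-\Lambda)'|\le CK(v_\sigma+\varepsilon)+C$. We integrate this using Eq.~\eqref{var}:
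\begin{equation}
\left|\ln\frac{F(\sigma_0)e^{-\Lambda(\sigma_0)}}{F(0)e^{-\Lambda(0)}}\right|\le C(x_{\sigma_0}-x_b+\sigma_0)+o(1),
\end{equation}
with $C$ independent of $\sigma_0$. Insert Eq.~\eqref{F0}, let $K\to\infty$, and then let $\sigma_0\to0$. This determines $F(0)$, and hence $Z_X$. Reversal symmetry gives $Z_Y$:
\begin{equation}
Z_X\simeq\chi_N\sqrt{\frac{2\pi Ku_c}{u'(x_b)}}\prod_{i=j}^N\frac{e^{p_i}}q,\qquad
Z_Y\simeq\chi_{L+1}\sqrt{\frac{2\pi Ku_c}{|u'(x_a)|}}\prod_{i=L+1}^{j-1}\frac{e^{p_i}}q .
\end{equation}
We substitute these into Eq.~\eqref{jump} and multiply by $q^{N-L-1}$. Since $u_c/q=1/\mu$, the result is Eq.~\eqref{E3}.

\section{Proof of Eq.~(\ref{III})}\label{app:small}

Let $r=\rho/K$, so that $U$ and $\hat U$ differ by bounded factors. We first show that
\begin{equation}\label{KlogK}
\sum_{L<k\le m<n}U(m,k)=\OO(K\ln K).
\end{equation}
Let $b(\lambda)$ be the probability that a clock started at $m$ with rate $\lambda$ ends in a birth before $L$ is reached. With sums over $L<k\le m$, we have $\sum_ka(m,k)/u_k=\av{b/\lambda}$. Since $b$ increases with $\lambda$, Chebyshev's correlation inequality gives $\av{b/\lambda}\le\mu\av b$. A clock that is reset does not end in a birth, so $\av b\le1-r\sum_ka(m,k)$. Hence $\sum_ka(m,k)(1/u_k+r\mu)\le\mu$. From $U=(1+UB)a$ it follows that
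\begin{equation}
\sum_kU(m,k)\Big(\frac1{u_k}+r\mu\Big)\le\mu\Big[1+(1+r)\sum_kU(m,k)\Big].
\end{equation}
With $\Delta_k=1/u_k-\mu$, this reads $\sum_kU(m,k)\Delta_k\le\mu$. Reversal symmetry gives $\sum_{m<n}U(m,k)\Delta_m\le\mu$.

For $L<k<n$ we have $\Delta_k\ge c\min(k-L,n-k)/K$. Apply the first inequality to the pairs with $\Delta_k\ge\Delta_m$, and the second to the remaining pairs. The sum in Eq.~\eqref{KlogK} is then at most $2\mu\sum_k1/\Delta_k=\OO(K\ln K)$, as claimed. In particular, the double sum in Eq.~\eqref{down} is $\OO(\ln K)$.

Next, sum Eq.~\eqref{cut} over $L<k<j$, and use Eqs.~\eqref{Xb}, \eqref{XQ} and \eqref{KlogK}. This gives the first of the following bounds, and reversal symmetry gives the second:
\begin{equation}
\sum_{L<k<j}\hat U(N,k)=\OO(K^{1-\alpha}\ln K)Z_X,\qquad
\sum_{j\le m<n}\hat U(m,L+1)=\OO(K^{1-\alpha}\ln K)Z_Y .
\end{equation}
Both are negligible. Since $r\to0$ and $Z_X\to\infty$, we also have $\sum_{k\ge j}\hat U(N,k)\simeq Z_X$ and $1+\sum_{m<j}\hat U(m,L+1)\simeq Z_Y$. These weights concentrate at $x_s$ and $x_u$, respectively. Together with Eq.~\eqref{jump}, this gives
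\begin{equation}
\sum_k\frac{U(N,k)}k\simeq\frac{q^{N-n}Z_X}{Kx_s},\qquad W\simeq Z_Y,\qquad
U(N,L+1)\simeq q^{N-L}Z_XZ_Y\left(\frac\alpha{K\Theta}\right)^\alpha .
\end{equation}
The factors $Z_X$ and $Z_Y$ cancel in Eq.~\eqref{down}, and $q^{L-n}\to e^{\rho(x_s-x_u)}$. This proves Eq.~\eqref{III}.

\end{document}
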